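\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof of the kernels for reconfiguration\\
on nowhere dense graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Siebertz showed that reconfiguring distance-$r$ independent sets and
distance-$r$ dominating sets of size $k$ admits polynomial kernels on every
nowhere dense class, that size $\Oof(k^{1+\varepsilon})$ is possible for
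minimum dominating sets, and that both problems are hard for some $r$ on
every somewhere dense class closed under subgraphs. We give a short proof of
these results. All three kernels come from one lemma on domination cores,
which we derive from the definition of nowhere denseness by breadth-first
search. The almost linear bound needs in addition only the standard bound on
weak coloring numbers. We use no quasi-wideness, no results on projection
complexity and no closure lemmas. We also show that, contrary to the original
statement, the kernel for independent sets cannot in general be a subgraph of
the input without annotation.
\end{abstract}

\section{Introduction}

In a reconfiguration problem two feasible solutions are already at hand, and
the question is whether small changes lead from one to the other through
feasible solutions only. This has been asked for colorings, satisfying
assignments, independent sets, dominating sets and many other objects, and
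the resulting problems are often \textsc{PSpace}-complete~\cite{ito}.
See~\cite{survey,nishimura} for surveys.

The parameterized study of these problems goes back to Mouawad et
al.~\cite{mouawad}. We work with token addition and removal: the two given
solutions are sets of $k$ vertices, a step adds or removes a vertex, and the
size may deviate from $k$ by one. With parameter $k$, reconfiguration of
independent sets and of dominating sets is intractable in general. Lokshtanov
et al.~\cite{lokshtanov} proved that both are fixed-parameter tractable on
nowhere dense classes. These classes, introduced by Ne\v{s}et\v{r}il and
Ossona de Mendez~\cite{nom}, include all classes of bounded degree and all
classes that exclude a minor.

Siebertz~\cite{siebertz} considered the distance-$r$ versions of the two
problems, $r$-ISR and $r$-DSR. He asked for kernels, that is, for equivalent
instances that are computable in polynomial time and whose size is bounded in
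terms of $k$, and he obtained the following dichotomy.

\begin{theorem}[Siebertz~\cite{siebertz}]\label{thm:main}
Let $\CCC$ be a class of graphs.
\begin{enumerate}
\item If $\CCC$ is nowhere dense, then for every $r\geq 1$ both $r$-ISR and
$r$-DSR have kernels of size polynomial in $k$ on $\CCC$.
\item If $\CCC$ is nowhere dense, then for all $r\geq 1$ and $\varepsilon>0$
the instances of $r$-DSR on $\CCC$ in which $k$ is the minimum size of a
distance-$r$ dominating set have kernels of size $\Oof(k^{1+\varepsilon})$.
\item If $\CCC$ is somewhere dense and closed under subgraphs, then for some
$r\geq 1$, $r$-ISR is $\mathsf{W}[1]$-hard and $r$-DSR is
$\mathsf{W}[2]$-hard on $\CCC$.
\end{enumerate}
\end{theorem}

The kernels of~\cite{siebertz} rest on a large body of earlier work. They use
polynomial bounds for uniform quasi-wideness~\cite{krs,pst}, the almost linear
bound on the number of projection profiles~\cite{eickmeyer}, two theorems on
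domination cores~\cite{dawar,eickmeyer,krs}, and two closure
lemmas~\cite{drange,eickmeyer}.

Parts of this machinery have since been streamlined. For the underlying search
problems, semi-ladders lead to simple algorithms~\cite{fabianski} and to
polynomial kernels~\cite{dreier,guillemot}; this approach takes as its input a
bound on the length of semi-ladders, obtained from quasi-wideness. Einarson
and Reidl~\cite{einarson} unified the linear kernels on classes of bounded
expansion, building on quasi-wideness, projections and closures. For $1$-ISR
there is a simpler fixed-parameter algorithm~\cite{agrawal}, and a short proof
of a polynomial kernel on biclique-free graphs~\cite{bousquet}. We know of no
earlier proof of Theorem~\ref{thm:main} that avoids the machinery.

\subsection{Our results.}

We prove Theorem~\ref{thm:main} in three steps.
\begin{itemize}
\item Every vertex set has a domination core of polynomial size
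(Lemma~\ref{lem:core}). A direct search either finds a redundant vertex or
builds a shallow clique minor.
\item One such core gives both polynomial kernels. For independent sets we
read its definition in the contrapositive: if there is room for another token
anywhere, then there is room in the core.
\item For the almost linear kernel we split the graph into about $k$ classes,
each cut off from the source solution by a small set. A minimum solution needs
only a few of its vertices for any one class. So we apply the same lemma to
each class, with a small budget in place of $k$.
\end{itemize}
Part~1 is proved from the definitions. For parts~2 and~3 we quote one standard
property of nowhere dense and of somewhere dense classes, respectively
(Facts~\ref{fact:wcol} and~\ref{fact:subdiv}), and the hardness of
\textsc{Independent Set} and \textsc{Hitting Set}.

We give each kernel in two forms: as a subgraph of the input with an annotated
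vertex set, and as an ordinary instance whose graph may lie outside $\CCC$.
For $r$-DSR these are the forms offered in~\cite{siebertz}. For $r$-ISR,
Theorem~4 of~\cite{siebertz} asserts that a subgraph without annotation
suffices. This is true for $r=1$, but Proposition~\ref{prop:example} shows
that it is false for $r=2$.

Several ingredients are borrowed. Domination cores are due to Dawar and
Kreutzer~\cite{dawar}. Passing repeatedly to a large neighborhood to find a
redundant vertex is in the spirit of Philip et al.~\cite{philip} and of the
semi-ladder arguments above, and extracting subdivided stars from search trees
is a familiar device in sparsity theory. Rerouting a token through
substitutes, and keeping one dominator for each trace on a core, come
from~\cite{lokshtanov,siebertz}. Lemma~\ref{lem:partition} uses a grouping
from the neighborhood complexity bounds of~\cite{eickmeyer,reidl}, and
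Lemma~\ref{lem:mincore} recasts the exchange argument
of~\cite{drange,eickmeyer}. The gadgets adapt those
of~\cite{drange,mouawad,siebertz}, and we claim no new idea for part~3. What
we believe to be new is the direct proof of Lemma~\ref{lem:core}, its use for
independent sets and for the almost linear bound, and the counterexample.

\section{Preliminaries}

\noindent\textbf{Graphs.}
Graphs are finite, simple and undirected. The \emph{size} of a graph counts
its vertices and edges. We write $N_\rho(v)$ for the set of vertices within
distance $\rho$ of $v$, and $N_\rho(X)=\bigcup_{v\in X}N_\rho(v)$. We
abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

\head{Independent sets and dominating sets}
Fix $r\geq 1$. A set is \emph{$r$-independent} if any two of its vertices are
at distance more than $r$. A set $D$ \emph{dominates} a set $Z$ if
$Z\subseteq N_r(D)$; thus domination always refers to radius $r$. The
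\emph{trace} of a vertex $v$ on $Z$ is $N_r(v)\cap Z$.

\head{Minors and subdivisions}
The clique $K_h$ is a \emph{depth-$r$ minor} of $G$ if $G$ has $h$ disjoint
subgraphs of radius at most $r$, every two of which are joined by an edge. The
\emph{$\ell$-subdivision} of a graph has a path of length $\ell$ in place of
each edge.

\head{Nowhere denseness}
A class $\CCC$ is \emph{nowhere dense} if for every $r$ there is an $h$ such
that $K_h$ is a depth-$r$ minor of no graph in $\CCC$. Otherwise it is
\emph{somewhere dense}.

\begin{fact}[\cite{nom}]\label{fact:subdiv}
If $\CCC$ is somewhere dense and closed under subgraphs, then for some
$\ell\geq 1$ it contains the $\ell$-subdivision of every graph.
\end{fact}

\head{Weak reachability}
Given a linear order on the vertices, let $W_\rho(v)$ be the set of all $u$
such that some walk of length at most $\rho$ from $v$ to $u$ has $u$ as its
least vertex. By definition,
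\begin{equation}\label{eq:least}
\text{the least vertex of a $v$--$v'$ walk of length at most $\rho$ lies in }
W_\rho(v)\cap W_\rho(v').
\end{equation}
The following is the standard bound on weak coloring numbers~\cite{nom,zhu},
in its algorithmic form~\cite{dvorak,gks}.

\begin{fact}\label{fact:wcol}
Let $\CCC$ be nowhere dense, $\rho\geq 1$ and $\delta>0$. Given an $n$-vertex
subgraph of a member of $\CCC$, one can compute in polynomial time an order in
which $|W_\rho(v)|=\Oof(n^\delta)$ for all $v$. The hidden constant depends
only on $\CCC$, $\rho$ and $\delta$.
\end{fact}

\head{Parameterized complexity}
We follow~\cite{cygan}. With the solution size as parameter,
\textsc{Independent Set} is $\mathsf{W}[1]$-hard and \textsc{Hitting Set} is
$\mathsf{W}[2]$-hard. Throughout, $\CCC$, $r$ and $\varepsilon$ are fixed, and
constants and polynomials may depend on them.

\head{Reconfiguration}
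In a \emph{reconfiguration sequence}, consecutive sets differ in exactly one
vertex. An instance $(G,k,I_s,I_t)$ of $r$-ISR has two $r$-independent sets of
size $k\geq 1$. It is \emph{positive} if they are joined by a reconfiguration
sequence of $r$-independent sets of sizes $k$ and $k-1$. An instance
$(G,k,D_s,D_t)$ of $r$-DSR is defined in the same way, with sets that dominate
$V(G)$ and have sizes $k$ and $k+1$. In both problems the sizes alternate, so
a sequence is feasible as soon as its sets of size $k$ are.

In an \emph{annotated} instance $(G,A,k,I_s,I_t)$ of $r$-ISR all sets must lie
in $A$. In an annotated instance $(G,Z,k,D_s,D_t)$ of $r$-DSR the sets need
only dominate $Z$.

\section{Distance-$r$ independent set reconfiguration}

\subsection{Polynomial kernel}\label{sec:is}

Here and in Section~\ref{sec:ds} we fix $h$ and assume that $K_h$ is not a
depth-$r$ minor of the input graph $G$. We put
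\[p(q)=(3rh^2q)^{(r+1)^h}.\]

\head{Domination cores}
A set $Y\subseteq Z$ is a \emph{$q$-core} of $Z$ if every set of at most $q$
vertices that dominates $Y$ also dominates $Z$.

\head{Spiders}
A \emph{spider} with \emph{center} $v$ and set of \emph{feet} $B$ consists of
one path of length at most $r$ from $v$ to each vertex of $B$, such that these
\emph{legs} pairwise share only $v$.

\begin{lemma}\label{lem:spiders}
If a graph contains $h$ spiders with distinct centers and a common set of at
least $3rh^2$ feet, then it has $K_h$ as a depth-$r$ minor.
\end{lemma}
\begin{proof}
We join the pairs of centers, one pair at a time, by paths of length at most
$2r$. Let $U$ consist of the centers and the vertices of the paths built so
far, so that $|U|\leq h+(2r-1)\binom{h}{2}\leq rh^2$. In each spider at most
$|U|$ legs meet $U$ outside the center. Hence for the next two centers there
is a foot whose two legs meet $U$ only in their respective centers. These legs
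contain a path between the two centers whose interior avoids $U$. In the end
we split every path in the middle and give each half to its center.
\end{proof}

\begin{lemma}\label{lem:core}
Given $Z\subseteq V(G)$ and $q\geq 1$, one can compute in polynomial time a
$q$-core of $Z$ with at most $p(q)$ vertices.
\end{lemma}
\begin{proof}
Start with $Y=Z$. While $|Y|>p(q)$, we find a vertex $z\in Y$ such that $Y-z$
is a $q$-core of $Y$, and hence of $Z$, and we delete it.

Let $m_h=3rh^2q$ and $m_{i-1}=m_i^{r+1}$, so that $m_0=p(q)$. Put $B_0=Y$.
Round $i=1,\dots,h$ begins with a set $B_{i-1}\subseteq Y$ of at least
$m_{i-1}$ vertices. Pick any $z_i\in B_{i-1}$, and look for a vertex $x$ that
dominates at least $(r+1)m_i^r$ vertices of $B_{i-1}$ but does not dominate
$z_i$.

Suppose there is no such $x$. Then a set of at most $q$ vertices that does not
dominate $z_i$ dominates fewer than
\[q(r+1)m_i^r\leq(m_i-1)m_i^r\leq|B_{i-1}|-1\]
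vertices of $B_{i-1}$, so it misses another vertex of $Y$ as well. We take
$z=z_i$.

Suppose $x$ exists. Then at least $m_i^r$ vertices of $B_{i-1}$ have one and
the same distance $d\leq r$ from $x$. In a breadth-first search tree from $x$,
keep only the paths to these vertices. The resulting tree has depth $d$ and at
least $m_i^r$ leaves, so some vertex $v_i$ has at least $m_i$ children. Let
$B_i\subseteq B_{i-1}$ consist of one leaf below or equal to each child. This
gives a spider with center $v_i$ and feet $B_i$. Moreover,
\begin{equation}\label{eq:far}
\text{all vertices of $B_i$ are equally far from $v_i$, and $z_i$ is strictly
farther.}
\end{equation}
Indeed, their distance from $v_i$ is $d-\dist(x,v_i)$, and if $z_i$ were that
close to $v_i$, then $x$ would dominate it. We go on to the next round.

It remains to see that $x$ cannot exist in all $h$ rounds. If it did, we would
have $h$ spiders whose feet include $B_h$. Their centers are distinct: for
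$i<j$, the set $B_j+z_j$ lies in $B_i$, so by~\eqref{eq:far} its vertices are
equally far from $v_i$ but not from $v_j$. By Lemma~\ref{lem:spiders}, $K_h$
would be a depth-$r$ minor of $G$.
\end{proof}

A core for domination is all we need for independent sets.

\begin{lemma}\label{lem:reroute}
Let $Z$ be a $k$-core of $V(G)$. Every positive instance $(G,k,I_s,I_t)$ of
$r$-ISR has a reconfiguration sequence inside $A=Z\cup I_s\cup I_t$.
\end{lemma}
\begin{proof}
Suppose a sequence uses a vertex $v\notin A$. We build one that avoids $v$ and
introduces only vertices of $Z$; repeating this proves the lemma. Let $I,J,I'$
be consecutive sets with $|I|=|I'|=k$. It suffices to connect $I-v$ to $I'-v$,
because these pieces combine into a sequence from $I_s-v=I_s$ to $I_t-v=I_t$.

If $v\notin J$, take $I-v,\,J,\,I'-v$ and delete repetitions. If $v\in J$,
then $(I\cup I')-v$ has at most $k$ vertices and does not dominate $v$. So it
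fails to dominate some $z\in Z$, and we take
\[I-v,\quad I-v+z,\quad J-v+z,\quad I'-v+z,\quad I'-v.\qedhere\]
\end{proof}

The next gadget serves both to remove the annotation and to prove hardness.
Let $F$ be a graph, let $a\geq 1$, and let $b$ be $1$ or even, with
$1\leq b\leq 2a$. The graph $\Gamma_{a,b}(F)$ is built on the vertices of $F$,
without its edges. For every set $e$ that is an edge or a single vertex of
$F$, add a vertex $x_e$ and join it to each member of $e$ by a path of length
$a$. If $b=1$, make the $x_e$ pairwise adjacent. Otherwise join them to a new
vertex $w$ by paths of length $b/2$.

\begin{lemma}\label{lem:gamma}
Let $r=2a+b-1$ and $k\geq 2$. The $r$-independent sets of size $k$ in
$\Gamma_{a,b}(F)$ are exactly the independent sets of size $k$ in $F$.
\end{lemma}
\begin{proof}
Vertices adjacent in $F$ are within distance $2a\leq r$. A path between two
nonadjacent vertices of $F$ reaches some $x_e$ after $a$ steps and leaves a
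different $x_{e'}$ with $a$ steps to go. As $\dist(x_e,x_{e'})\geq b$, its
length exceeds $r$. Finally, every new vertex is within distance $r$ of all
vertices. If $b=1$, all vertices are within $a$ of the clique and the new ones
within $a-1$. Otherwise all vertices are within $a+b/2$ of $w$ and the new
ones within $a+b/2-1$.
\end{proof}

\begin{theorem}\label{thm:is}
Given an instance $(G,k,I_s,I_t)$ of $r$-ISR, one can compute in polynomial
time an equivalent annotated instance $(H,A,k,I_s,I_t)$ with $H\subseteq G$,
and also an equivalent instance without annotation, both of size polynomial
in $k$.
\end{theorem}
\begin{proof}
Compute a $k$-core $Z$ of $V(G)$ by Lemma~\ref{lem:core} and put
$A=Z\cup I_s\cup I_t$, so that $|A|\leq p(k)+2k$. Let $F$ be the graph on $A$
in which two vertices are adjacent if they are within distance $r$ in $G$. By
Lemma~\ref{lem:reroute} the input is equivalent to the instance
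$(F,k,I_s,I_t)$ of $1$-ISR.

For the annotated instance, let $H$ consist of $A$ and one shortest path of
$G$ for each edge of $F$. For the other instance, output $F=G[A]$ if $r=1$. If
$r\geq 2$, output $\Gamma_{a,b}(F)$ with $a=\lfloor r/2\rfloor$ and
$b=r+1-2a$. Lemma~\ref{lem:gamma} shows that this is correct for $k\geq 2$,
and for $k=1$ all instances are positive.
\end{proof}

The annotation of $H$ cannot be dropped. Deleting a vertex may increase
distances and so create new $r$-independent sets, a possibility that the proof
of~\cite[Lemma~3]{siebertz} does not address. The following example is not
used elsewhere in the paper.

\begin{proposition}\label{prop:example}
There are arbitrarily large negative instances $(G,4,I_s,I_t)$ of $2$-ISR,
with $G$ of treewidth at most $5$, that become positive on every proper
subgraph of $G$ containing $I_s\cup I_t$.
\end{proposition}
\begin{proof}
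Take a cycle $v_0\dots v_{3n-1}$ with $n\geq 5$, three \emph{hubs}
$a_0,a_1,a_2$ with edges $v_ia_{i\bmod 3}$, and two isolated vertices $b,b'$.
Let $I_s=\{v_0,v_5,v_{10},b\}$ and $I_t=\{a_0,a_1,a_2,b'\}$. Each cycle vertex
is joined to each hub by exactly one path of length at most $2$. So every
$2$-independent set of size at least $3$ contains a cycle vertex or a hub, but
not both. A single step cannot change which of the two it contains, and the
instance is negative.

Let $H$ be a proper subgraph containing $I_s\cup I_t$. Some cycle vertex
$v\in V(H)$ has distance more than $2$ in $H$ from some hub $a$. Otherwise $H$
would contain all three edges at each of its cycle vertices, and would equal
$G$. Among $v_0,v_5,v_{10}$, only one shares a hub with $v$ and at most one is
within two steps of $v$ along the cycle. So one of them, say $u$, has distance
more than $2$ from $v$. Let $u'$ be another of the three, and let $a'\neq a$
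be a hub. In $H$ we can move one token at a time through
\[I_s,\quad\{u,u',b,b'\},\quad\{u,v,b,b'\},\quad\{a,v,b,b'\},\quad
\{a,a',b,b'\},\quad I_t.\qedhere\]
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:ishard}
Let $\CCC$ and $\ell$ be as in Fact~\ref{fact:subdiv}, and let $r=4\ell-1$.
Then $r$-ISR is $\mathsf{W}[1]$-hard on~$\CCC$.
\end{theorem}
\begin{proof}
Given an instance $(F_0,k)$ of \textsc{Independent Set}, let $F$ be the
disjoint union of $F_0$ and a complete bipartite graph with sides $L,R$ of
size $k+1$. A sequence for the instance $(F,k+1,L,R)$ of $1$-ISR must pass
through a set disjoint from $L\cup R$, and this is an independent set of $F_0$
with at least $k$ vertices. Conversely, if $F_0$ has an independent set of
size $k$, move $k$ tokens there, move the last token to $R$, and let the
others follow. By Lemma~\ref{lem:gamma} the instance is equivalent to $r$-ISR
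on $\Gamma_{\ell,2\ell}(F)$. This graph is an $\ell$-subdivision, so it lies
in $\CCC$.
\end{proof}

\section{Distance-$r$ dominating set reconfiguration}

\subsection{Polynomial kernel}\label{sec:ds}

Lemma~\ref{lem:core} with $q=1$ also counts traces.

\begin{lemma}\label{lem:traces}
For $S\subseteq V(G)$ and $0\leq\rho\leq r$, there are at most
$(|S|+1)^{p(1)}$ different sets $N_\rho(v)\cap S$ with $v\in V(G)$.
\end{lemma}
\begin{proof}
This is clear for $\rho=0$. Otherwise Lemma~\ref{lem:core}, applied with
radius $\rho$, gives each such set a $1$-core of at most $p(1)$ vertices. If
the sets of $v$ and $v'$ have the same $1$-core, then both $v$ and $v'$
dominate it. So each of the two sets contains the other.
\end{proof}

We shall replace tokens by representatives, and two tokens may then collide.
To allow for this, call a sequence between two sets of size $k$ \emph{loose}
if its sets have size at most $k+1$ and consecutive sets differ in at most one
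element.

\begin{lemma}\label{lem:loose}
Suppose $D_s,D_t$ have size $k$ and are joined by a loose sequence of sets
dominating~$Z$. Then they are joined by a reconfiguration sequence of sets of
sizes $k$ and $k+1$ dominating $Z$, which is no longer.
\end{lemma}
\begin{proof}
Delete consecutive repetitions, and then all sets of size $k+1$; each of these
lies between two of its subsets of size $k$. The remaining sets
$D_0,\dots,D_n$ satisfy $|D_i|\leq k$ and $|D_i\setminus D_{i-1}|\leq 1$. We
maintain a set $E\supseteq D_i$ of size $k$, starting with $E=D_s$. Whenever
the next set $D_i$ has an element outside $E$, add it, and then remove an
element not in $D_i$. In the end $E=D_t$, and we have made no more additions
than the given sequence.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $(G,Z,k,D_s,D_t)$ be an annotated instance and let $Y$ be a $k$-core of
$Z$. Let $A\supseteq D_s\cup D_t$ contain a vertex for each trace on $Y$ that
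occurs in $G$. Let $H\subseteq G$ contain $A\cup Y$, and suppose the vertices
of $A$ have the same traces on $Y$ in $H$ as in $G$. Then $(H,Y,k,D_s,D_t)$ is
an equivalent instance.
\end{lemma}
\begin{proof}
Map each vertex of $G$ to a vertex of $A$ with the same trace on $Y$, fixing
$A$. This turns a reconfiguration sequence for $(G,Z)$ into a loose sequence
of sets dominating $Y$ in $H$, and Lemma~\ref{lem:loose} applies. Conversely,
a set of at most $k$ vertices that dominates $Y$ in $H$ does so in $G$, and
therefore dominates $Z$. So a reconfiguration sequence for $(H,Y)$ is one for
$(G,Z)$.
\end{proof}

\begin{theorem}\label{thm:ds}
Given an instance $(G,k,D_s,D_t)$ of $r$-DSR, one can compute in polynomial
time an equivalent annotated instance $(H,Z,k,D_s,D_t)$ of size polynomial in
$k$, where $H\subseteq G$ and $Z$ is a $k$-core of $V(G)$ in $G$.
\end{theorem}
\begin{proof}
Compute $Z$ by Lemma~\ref{lem:core}. Let $A$ consist of $D_s\cup D_t$ and one
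vertex for each trace on $Z$. By Lemma~\ref{lem:traces},
$|A|\leq 2k+(p(k)+1)^{p(1)}$. Let $H$ consist of $A\cup Z$ and one shortest
path for each pair in $A\times Z$ at distance at most $r$. Apply
Lemma~\ref{lem:shrink}.
\end{proof}

To remove the annotation we use the gadget of~\cite{drange}. We state its
property in a form that also serves for the lower bound.

\begin{lemma}\label{lem:pendant}
Let $G^*$ be any graph with a pendant path $P$ of length $r$ attached at its
end~$w$. Let $Z=V(G^*)\setminus N_r(w)$ and
$U\subseteq V(G^*)\setminus V(P)$. Suppose the trace on $Z$ of every vertex is
contained in the trace of a vertex of $U$. Let $D_s,D_t\subseteq U$ have size
$k$ and dominate~$Z$. Then $(G^*,k+1,D_s+w,D_t+w)$ is positive if and only if
$D_s$ and $D_t$ are joined by a loose sequence of subsets of $U$ that dominate
$Z$.
\end{lemma}
\begin{proof}
Given such a loose sequence, add $w$ to every set and apply
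Lemma~\ref{lem:loose}. Conversely, take a reconfiguration sequence in $G^*$.
Every set in it meets $P$, since it dominates the far end of $P$, and no
vertex of $P$ dominates a vertex of $Z$. Discard the vertices of $P$. Map every
other vertex to a vertex of $U$ whose trace contains its own, fixing $U$. The
resulting sequence is loose.
\end{proof}

Given an annotated instance $(H,Z,k,D_s,D_t)$, add a vertex $w$ with a pendant
path of length $r$, and join $w$ to each $u\in V(H)\setminus Z$ by a path of
length $r$. The vertices not dominated by $w$ are exactly those of $Z$. Hence
no path of length at most $r$ to $Z$ passes through $w$. So the vertices of
$H$ keep their traces on $Z$, and the trace of an inner vertex of the added
$w$--$u$ path is contained in that of $u$. Lemma~\ref{lem:pendant} with
$U=V(H)$, together with Lemma~\ref{lem:loose}, shows that we obtain an
equivalent instance without annotation. The parameter grows by one and the
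size by a constant factor. This completes part~1 of Theorem~\ref{thm:main}.

\head{Minimum dominating sets}
For the next two lemmas, let $H$ be a subgraph of $G$ with a linear order on
its vertices, and let $c=\max_v|W_{6r}(v)|$. Distances, walks and cores are
taken in $H$.

\begin{lemma}\label{lem:partition}
Given $X\subseteq V(H)$, one can partition $V(H)$ in polynomial time into at
most $c|X|+1$ classes such that, for each class $C$, some set $S_C$ of at most
$c$ vertices meets all walks of length at most $3r$ from $C$ to $X$.
\end{lemma}
\begin{proof}
Let $W=\bigcup_{x\in X}W_{3r}(x)$, so that $|W|\leq c|X|$.
By~\eqref{eq:least}, the least vertex $u$ of a walk of length at most $3r$
from $v$ to $X$ lies in $W_{3r}(v)\cap W$. The vertices $v$ for which this set
is empty form one class, with $S_C=\emptyset$. Group the others by the largest
element $w$ of $W_{3r}(v)\cap W$, and put $S_C=W_{6r}(w)$. Since $u\leq w$,
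the walks witnessing $w,u\in W_{3r}(v)$ combine into a walk from $w$ to $u$
whose least vertex is $u$. Thus $u\in S_C$.
\end{proof}

\begin{lemma}\label{lem:mincore}
Given $Z\subseteq V(H)$ and a smallest set $X$ dominating $Z$, of size $k$,
one can compute in polynomial time a $k$-core of $Z$ with at most
$(ck+1)\,p(2c)$ vertices.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:partition} to $X$. For each class $C$ compute a $2c$-core
of $Z\cap C$ by Lemma~\ref{lem:core}, and let $Y$ be the union of these cores.
We show that every smallest set $D$ dominating $Y$ dominates $Z$. This
suffices: it gives $|D|\geq k$, so every set of at most $k$ vertices
dominating $Y$ is a smallest one.

Fix a class $C$ and write $S=S_C$. Let $D_1$ be the set of all $d\in D$ whose
trace on $Z$ is dominated by $S$. Then $(D\setminus D_1)\cup S$ dominates $Y$,
so $|D_1|\leq|S|\leq c$ by minimality. Let $D_2$ consist of one nearest vertex
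of $D$ for each vertex of $S$.

We claim that $D_1\cup D_2$ dominates $Y\cap C$. Suppose $y\in Y\cap C$ is
dominated by $d\in D\setminus D_1$. Then $d$ dominates some $z\in Z$ with
$N_r(z)\cap S=\emptyset$. Shortest paths from $y$ to $d$, from $d$ to $z$, and
from $z$ to $X$ form a walk of length at most $3r$, which must meet $S$. The
last two paths lie in $N_r(z)$, so the first contains a vertex $w\in S$. The
vertex of $D_2$ chosen for $w$ is at least as close to $w$ as $d$ is, and so
it dominates $y$.

Now $|D_1\cup D_2|\leq 2c$, and $Y\cap C$ is a $2c$-core of $Z\cap C$. Hence
$D$ dominates $Z\cap C$ for every class $C$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\CCC$ be nowhere dense and $\varepsilon>0$. Given an instance
$(G,k,D_s,D_t)$ of $r$-DSR in which $G\in\CCC$ and $D_s,D_t$ are minimum
distance-$r$ dominating sets, one can compute in polynomial time an equivalent
annotated instance $(H',Y,k,D_s,D_t)$ of size $\Oof(k^{1+\varepsilon})$ with
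$H'\subseteq G$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:ds} gives an equivalent instance $(H,Z,k,D_s,D_t)$ of size
$\Oof(k^\alpha)$, for a constant $\alpha$. As $Z$ is a $k$-core of $V(G)$, the
set $D_s$ is a smallest set dominating $Z$ in $H$. From now on we work in $H$.
Order it by Fact~\ref{fact:wcol} so that $c=\Oof(k^{\alpha\delta})$, with
$\delta$ chosen below. Let $Y$ be the $k$-core of $Z$ given by
Lemma~\ref{lem:mincore} for $X=D_s$.

Let $A$ consist of $D_s\cup D_t$ and one vertex for each trace on $Y$. To
count the traces, apply Lemma~\ref{lem:partition} to $Y$. For $v$ in a class
$C$, all paths of length at most $r$ from $v$ to $Y$ meet $S_C$. So the trace
of $v$ is determined by the sets $N_\rho(v)\cap S_C$ for $0\leq\rho\leq r$,
and Lemma~\ref{lem:traces} gives
\[|A|\leq 2k+(c|Y|+1)(c+1)^{(r+1)p(1)}.\]

Let $H'$ be the union, over all $v\in A\cup Y$ and $u\in W_r(v)$, of one
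shortest path from $v$ to $u$. If $a\in A$ and $y\in Y$ are within distance
$r$, then by~\eqref{eq:least} some vertex on a shortest path between them lies
in $W_r(a)\cap W_r(y)$. So they have the same distance in $H'$, and
Lemma~\ref{lem:shrink} shows that the new instance is equivalent.

The graph $H'$ is a union of at most $c|A\cup Y|$ paths of length at most $r$.
Its size is therefore $\Oof(c^\beta k)$, where $\beta$ depends only on $r$ and
$h$. Choose $\delta=\varepsilon/(\alpha\beta)$.
\end{proof}

Removing the annotation as before proves part~2 of Theorem~\ref{thm:main}.
Since Lemma~\ref{lem:loose} never lengthens a sequence, both annotated kernels
preserve the length of a shortest reconfiguration sequence.

\subsection{Lower bounds}

\begin{theorem}\label{thm:dshard}
Let $\CCC$ and $\ell$ be as in Fact~\ref{fact:subdiv}, and let $r=4\ell-1$.
Then $r$-DSR is $\mathsf{W}[2]$-hard on~$\CCC$.
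\end{theorem}
\begin{proof}
Let $(\FFF_0,k)$ be an instance of \textsc{Hitting Set} with $k\geq 1$. Extend
its universe to a set $U$ by adding disjoint sets $L,R,M$ of size $k+1$ and
$Q$ of size $k-1$. Let $\FFF$ consist of all pairs with one element in $L$ and
one in $R$, and all sets $F+m$ with $F\in\FFF_0$ and $m\in M$. A set hits
$\FFF$ exactly when it contains $L$ or $R$, and also contains $M$ or hits
$\FFF_0$. Put $D_s=L\cup M\cup Q$ and $D_t=R\cup M\cup Q$, both of size
$3k+1$.

We claim that a loose sequence of hitting sets of $\FFF$ joins $D_s$ to $D_t$
if and only if $\FFF_0$ has a hitting set $X$ of size at most $k$. Given $X$,
proceed element by element: remove $Q$, add $X$, remove $M$, add $R$, remove
$L$, add $M$, remove $X$, add $Q$. The size never exceeds $3k+2$. Conversely,
consider the set just before an element of $L\cup M$ is first removed. It has
at most $k$ elements outside $L\cup M$, so it does not contain $R$. Hence the
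removed element lies in $M$, and those at most $k$ elements hit $\FFF_0$.

Now build a graph on $U$, a vertex $w$, and vertices $z_F$ for $F\in\FFF$.
Join each $u\in U$ by paths of length $2\ell$ to $w$ and to every $z_F$ with
$u\in F$. Attach a pendant path of length $r$ at~$w$. The result is a subgraph
of an $\ell$-subdivision, so it lies in $\CCC$. The vertices not dominated by
$w$ form the set $Z=\{z_F:F\in\FFF\}$. The vertices of $Z+w$ have pairwise
distance more than $r$, so a path of length at most $r$ contains at most one
of them. It follows that the trace of $u\in U$ on $Z$ is $\{z_F:u\in F\}$, and
that it contains the trace of every vertex on the paths added at $u$.
Lemma~\ref{lem:pendant} yields an instance of $r$-DSR with parameter $3k+2$
that is positive exactly when $X$ exists.
\end{proof}

Theorems~\ref{thm:ishard} and~\ref{thm:dshard} prove part~3 of
Theorem~\ref{thm:main}.

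\section{Conclusion}

The polynomial kernels need only one excluded clique at depth $r$, and the
same domination core serves both problems. The rest of nowhere denseness
enters once, through Fact~\ref{fact:wcol}, to bring the exponent down to
$1+\varepsilon$. That step also uses the minimality of the solutions, in the
bound on $|D_1|$ in Lemma~\ref{lem:mincore}. We do not know whether almost
linear kernels exist for $r$-ISR, or for $r$-DSR with arbitrary $k$.

\begin{thebibliography}{99}

\bibitem{agrawal}
A.~Agrawal, S.~Hait, and A.~E. Mouawad.
On finding short reconfiguration sequences between independent sets.
arXiv:2209.05145, 2022.

\bibitem{bousquet}
N.~Bousquet, L.~De Meyer, and T.~Pierron.
Linear and polynomial kernels for Independent Set Reconfiguration in sparse
graphs. arXiv:2612.18743, 2026.

\bibitem{survey}
N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz.
A survey on the parameterized complexity of the independent set and
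(connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.

\bibitem{cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{dawar}
A.~Dawar and S.~Kreutzer.
Domination problems in nowhere-dense classes.
In \emph{FSTTCS 2009}, pages 157--168.

\bibitem{drange}
P.~G. Drange et al.
Kernelization and sparseness: the case of Dominating Set.
In \emph{STACS 2016}, pages 31:1--31:14.

\bibitem{dreier}
J.~Dreier, N.~M\"ahlmann, A.~E. Mouawad, S.~Siebertz, and A.~Vigny.
Combinatorial and algorithmic aspects of monadic stability.
arXiv:2206.14509, 2022.

\bibitem{dvorak}
Z.~Dvo\v{r}\'ak.
Constant-factor approximation of the domination number in sparse graphs.
\emph{European Journal of Combinatorics}, 34(5):833--840, 2013.

\bibitem{eickmeyer}
K.~Eickmeyer, A.~C. Giannopoulou, S.~Kreutzer, O.~Kwon, M.~Pilipczuk,
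R.~Rabinovich, and S.~Siebertz.
Neighborhood complexity and kernelization for nowhere dense classes of graphs.
In \emph{ICALP 2017}, pages 63:1--63:14.

\bibitem{einarson}
C.~Einarson and F.~Reidl.
A general kernelization technique for domination and independence problems in
sparse classes. arXiv:2002.09028, 2020.

\bibitem{fabianski}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
Progressive algorithms for domination and independence.
In \emph{STACS 2019}. arXiv:1811.06799.

\bibitem{gks}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{Journal of the ACM}, 64(3):17:1--17:32, 2017.

\bibitem{guillemot}
S.~Guillemot.
Parameterized covering in semi-ladder-free hypergraphs.
arXiv:2311.00466, 2023.

\bibitem{ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri,
R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems.
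\emph{Theoretical Computer Science}, 412(12--14):1054--1065, 2011.

\bibitem{krs}
S.~Kreutzer, R.~Rabinovich, and S.~Siebertz.
Polynomial kernels and wideness properties of nowhere dense graph classes.
In \emph{SODA 2017}, pages 1533--1545.

\bibitem{lokshtanov}
D.~Lokshtanov, A.~E. Mouawad, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh.
Reconfiguration on sparse graphs. In \emph{WADS 2015}, pages 506--517.

\bibitem{mouawad}
A.~E. Mouawad, N.~Nishimura, V.~Raman, N.~Simjour, and A.~Suzuki.
On the parameterized complexity of reconfiguration problems.
\emph{Algorithmica}, 78(1):274--297, 2017.

\bibitem{nom}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
On nowhere dense graphs.
\emph{European Journal of Combinatorics}, 32(4):600--617, 2011.

\bibitem{nishimura}
N.~Nishimura. Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{philip}
G.~Philip, V.~Raman, and S.~Sikdar.
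Polynomial kernels for dominating set in graphs of bounded degeneracy and
beyond. \emph{ACM Transactions on Algorithms}, 9(1), 2012.

\bibitem{pst}
M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
On the number of types in sparse graphs.
In \emph{LICS 2018}, pages 799--808.

\bibitem{reidl}
F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos.
Characterising bounded expansion by neighbourhood complexity.
\emph{European Journal of Combinatorics}, 75:152--168, 2019.

\bibitem{siebertz}
S.~Siebertz. Reconfiguration on nowhere dense graph classes.
\emph{Electronic Journal of Combinatorics}, 25(3), 2018. Statement numbers
refer to arXiv:1707.06775.

\bibitem{zhu}
X.~Zhu. Colouring graphs with bounded generalized colouring number.
\emph{Discrete Mathematics}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
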